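\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
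\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sS}{\mathscr{S}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\gys}{\mathrm{gys}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\HZ}{\mathbf{H}\mathbb{Z}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\unit}{\mathbf{1}}

\title{The cyclotomic trace for log motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
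Over any quasi-compact quasi-separated base and after completion at any prime $p$,
we show that the usual motivic stable homotopy category embeds as a tensor ideal in the log motivic stable homotopy category,
with complement the modules over an idempotent algebra.
Tensoring with this algebra turns $K$-theory into topological cyclic homology,
so it defines a cyclotomic trace for every log motivic spectrum.
In this generality,
and in particular for the sphere,
we prove the Dundas--Goodwillie--McCarthy theorem,
cdh descent for the fiber of the trace,
and invariance of its target under $p$-adic completion of the base.
\end{abstract}

\maketitle

\section{Introduction}

For a scheme $S$,
the $\infty$-category $\logSH(S)$ of Binda--Park--{\O}stv{\ae}r \cite{logSH} enlarges the Morel--Voevodsky $\infty$-category $\SH(S)$ so that theories like topological cyclic homology and syntomic cohomology become representable.
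Park \cite{ParkMS} has identified it with the $\infty$-category $\MS(S)$ of Annala--Hoyois--Iwasa \cite{AHI,Atiyah}.
There is an adjunction
\[
\omega_\sharp:\logSH(S)\rightleftarrows \SH(S):\omega^*,
\]
in which $\omega^*$ is the inclusion of the $\A^1$-local objects.

One would like to know what $\logSH(S)$ contains beyond $\SH(S)$,
and how the two parts fit together.
Over a perfect field with resolution of singularities,
Park \cite[Theorem 1.1]{Park} proved that $\omega^*$ is monoidal and deduced that the two spheres have the same homotopy groups.
This describes the image of $\omega^*$ but not the kernel of $\omega_\sharp$,
and it does not extend to singular bases.
Burghardt \cite{Bur} showed that the kernel vanishes modulo $p$ when the prime $p$ is invertible on $S$;
see also Chen's work \cite{Chen} on logarithmic Suslin rigidity.
This leaves the residue characteristics,
where the $p$-adic cohomology theories live.

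We treat all primes and all bases,
without resolution of singularities.
Let $A$ be the suspension spectrum of the pointed scheme $(\A^1,0)$,
and let $\varphi$ be its endomorphism given by $x\mapsto x^p$.

\begin{thm}
\label{main}
Let $S$ be a quasi-compact quasi-separated scheme,
and let $p$ be a prime.
Then $\omega_\sharp\colon \logSH(S)_p^\wedge\to \SH(S)_p^\wedge$ has a left adjoint $\omega_!$,
and there is an idempotent algebra $\unit^\tc$ in $\logSH(S)_p^\wedge$,
such that the following hold:
\begin{enumerate}
\item[\textup{(1)}]
$\omega_!$ is fully faithful.
Its essential image is the tensor ideal of objects $E$ with $A\otimes E\simeq 0$.
\item[\textup{(2)}]
The kernel of $\omega_\sharp$ is the $\infty$-category $\logSH^\tc(S)$ of $\unit^\tc$-modules.
There are cofiber sequences, natural in $E$,
\[
\omega_!\omega_\sharp E\to E\to \unit^\tc\otimes E,
\qquad
\uHom(\unit^\tc,E)\to E\to \omega^*\omega_\sharp E.
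\]
\item[\textup{(3)}]
$\unit^\tc$ is stable under base change,
and it is a retract of $\fib(1-\varphi\colon A\to A)$.
\item[\textup{(4)}]
$\omega_!$ commutes with $f^*$ for every $f$,
with $f_\sharp$ for smooth $f$,
and with $f_*$ for proper $f$.
\item[\textup{(5)}]
If $S$ is noetherian of finite dimension,
then $E$ lies in $\logSH^\tc(S)$ if and only if each level of $E$ is an \'etale hypersheaf vanishing over $S[1/p]$.
\end{enumerate}
\end{thm}

Thus $\logSH(S)_p^\wedge$ is a recollement of $\SH(S)_p^\wedge$ and $\logSH^\tc(S)$.
We set $E^\tc:=\unit^\tc\otimes E$ and call $E\to E^\tc$ the \emph{cyclotomic trace} of $E$.
By (1) and (2),
it is the Bousfield localization of $E$ at the affine line.
The next theorem justifies the name.
It also shows that three basic theorems on the classical trace hold for arbitrary log motivic spectra.
For $f\colon X\to S$,
we write $E(X):=\hom(\unit,f^*E)$.

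\begin{thm}
\label{trace}
Let $S$ and $p$ be as above,
and let $E\in \logSH(S)_p^\wedge$.
\begin{enumerate}
\item[\textup{(1)}]
For the spectrum $\KGL$ representing algebraic $K$-theory,
$\KGL\to \KGL^\tc$ is the $p$-complete cyclotomic trace $\KGL\to \TC$.
For the motivic cohomology spectrum $\HZ$ over $\Z$,
$\HZ^\tc$ is the syntomic cohomology spectrum $\HZ_p^\syn$.
\item[\textup{(2)}]
For every surjective closed immersion of $S$-schemes $X_0\to X$,
the square
\[
\begin{tikzcd}
E(X)\ar[r]\ar[d]& E^\tc(X)\ar[d]
\\
E(X_0)\ar[r]& E^\tc(X_0)
\end{tikzcd}
\]
is cartesian.
\item[\textup{(3)}]
The presheaf $X\mapsto \fib(E(X)\to E^\tc(X))$ on $S$-schemes is a cdh sheaf.
\item[\textup{(4)}]
If a ring map $R\to R'$ induces $R\otimes^L\F_p\simeq R'\otimes^L\F_p$,
then base change is an equivalence $\logSH^\tc(R)\simeq \logSH^\tc(R')$.
This applies to the $p$-adic completion of any noetherian ring.
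\end{enumerate}
\end{thm}

For $E=\KGL$,
part (2) is the $p$-complete Dundas--Goodwillie--McCarthy theorem \cite{DGM} for schemes,
and part (3) is due to Kerz--Strunk--Tamme \cite{KST} and Land--Tamme \cite{LT}.
These results underlie the motivic cohomology of singular schemes of Elmanto--Morrow \cite{EM} and Bouis \cite{Bouis}.
Theorem \ref{trace} makes them available for algebraic cobordism and for the sphere,
which do not come from invariants of categories.

\begin{cor}
\label{stems}
For integers $a$ and $b$,
let $\pi_{a,b}^{\log}(S)$, $\pi_{a,b}(S)$, and $\pi_{a,b}^\tc(S)$ be the groups $\pi_0\Hom(\Sigma^{a,b}\unit,\unit)$ formed in $\logSH(S)_p^\wedge$, $\SH(S)_p^\wedge$, and $\logSH^\tc(S)$.
There is a long exact sequence
\[
\cdots\to \pi_0\Hom_{\logSH(S)_p^\wedge}(\Sigma^{a,b}\unit^\tc,\unit)\to \pi_{a,b}^{\log}(S)\to \pi_{a,b}(S)\to\cdots.
\]
Every surjective closed immersion $S_0\to S$ gives a long exact sequence
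\[
\cdots\to\pi_{a,b}^{\log}(S)\to \pi_{a,b}^{\log}(S_0)\oplus \pi_{a,b}^\tc(S)\to \pi_{a,b}^\tc(S_0)\to \pi_{a-1,b}^{\log}(S)\to\cdots.
\]
\end{cor}

In particular,
the $p$-complete sphere is $\A^1$-local exactly when $\uHom(\unit^\tc,\unit)$ vanishes.
We do not decide whether this happens over regular bases,
which is the question in \cite[Remark 1.6]{Atiyah}.

The closest analogue of our results is noncommutative.
Efimov \cite[Theorems 8.1, 9.3]{Efimov} proved that the $\A^1$-localization of localizing motives is smashing,
and that the unit of its kernel corepresents $\mathrm{TC}$ on connective rings.
In our setting it is the complementary localization that is smashing,
and the proof is geometric.
It starts from two theorems of Burghardt,
recalled as Theorem \ref{burghardt}.
\'Etale descent for the kernel of $\omega_\sharp$ is announced in \cite[\S 3]{Bur},
and we prove the form that we need in Proposition \ref{descent}.
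The use of the Artin--Schreier sequence in \S\ref{sec:cohomotopy} is in the spirit of the vanishing theorems of Bachmann--Hoyois \cite[Theorem A.1]{BH} and Elmanto \cite{Elmanto}.
The proper case of Theorem \ref{main}(4) and Theorem \ref{trace}(2)--(4) use Zhang's recent preprint \cite{Zhang},
recalled as Theorem \ref{zhang}.

\subsection*{Notation and conventions}

All schemes are quasi-compact and quasi-separated,
and $p$ is a fixed prime.
We identify $\logSH(S)$ with the Nisnevich version of $\MS(S)$ by \cite[Theorem 1.1]{ParkMS},
and all arguments take place in the latter.
Animated rings occur in the proof of Theorem \ref{trace}(4);
over them, $\logSH$ means $\MS$.

\medskip
\begin{tabular}{l|l}
$\Sm/S$ & smooth $S$-schemes of finite presentation
\\
$\Sh(S)$ & Nisnevich sheaves of spectra on $\Sm/S$, with unit $\bS$
\\
$\Sigma^\infty,\Omega^\infty$ & the monoidal functor $\Sh(S)\to \logSH(S)$ and its right adjoint
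\\
$M(X)$ & the suspension spectrum of $X_+$ in $\logSH(S)$, for $X\in \Sm/S$
\\
$T$ & the invertible object $\fib(M(\P^1)\to \unit)$
\\
$E_n$ & the $n$th level $\Omega^\infty(T^{n}\otimes E)$ of $E$, for $n\geq 0$
\\
$\Hom,\hom,\uHom$ & mapping space, mapping spectrum, internal mapping object
\\
$\cC_p^\wedge$ & the $p$-completion of a stable presentable $\infty$-category $\cC$
\end{tabular}
\medskip

The objects $T^{-n}\otimes M(X)$ are compact generators of $\logSH(S)$.
In $\cC_p^\wedge$,
we complete all objects, tensor products, and pullbacks without changing the notation.
In \S\S\ref{sec:modules}--\ref{sec:points},
the categories are not completed.

\section{Modules over the affine line}
\label{sec:modules}

Multiplication on $\A^1$ makes $A$ a commutative algebra in $\logSH(S)$.
For $a\in \cO(S)$,
let $\delta_a\colon \unit\to M(\A^1)$ be the corresponding point.
We use the same symbol for its image in the ring $\pi_0A:=\pi_0\Hom(\unit,A)$,
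where $\delta_0=0$, $\delta_1=1$, and $\delta_a\delta_b=\delta_{ab}$.

\begin{thm}[Burghardt {\cite[Theorems 2.1.1, 2.2.3]{Bur}}]
\label{burghardt}
Let $X$ be a scheme.
\begin{enumerate}
\item[\textup{(1)}]
Let $X'\subset \Gm\times X$ be a closed subscheme such that $g\colon X'\to X$ is finite, \'etale, and surjective.
Then the unit $\unit\to A$ in $\logSH(X)$ factors through $g_\sharp W$ for some $W\in \logSH(X')$.
\item[\textup{(2)}]
If $p$ is invertible on $X$,
then $A/p\simeq 0$ in $\logSH(X)$.
\end{enumerate}
\end{thm}

In the rest of this section,
$S$ is noetherian of finite dimension.
The \emph{\'etale stalks} of a sheaf in $\Sh(S)$ are its values on strict henselizations of smooth $S$-schemes,
defined as filtered colimits.
Recall that $\cF$ is an \'etale hypersheaf if and only if $\hom(\cK,\cF)\simeq 0$ for every $\cK$ whose \'etale stalks all vanish.

\begin{df}
A sheaf in $\Sh(S)$ is \emph{negligible} if its \'etale stalks vanish at all points of residue characteristic $p$.
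It is \emph{special} if it is an \'etale hypersheaf that vanishes on $\Sm/S[1/p]$.
\end{df}

\begin{lem}
\label{special}
A sheaf $\cF$ is special if and only if $\hom(\cK,\cF)\simeq 0$ for every negligible $\cK$.
\end{lem}
\begin{proof}
Sheaves with no nonzero \'etale stalk are negligible,
and so are the sheaves represented by smooth $S[1/p]$-schemes.
Hence the condition is sufficient.
Conversely,
let $\cF$ be special,
let $\cK$ be negligible,
and let $j\colon S[1/p]\to S$ be the inclusion.
The map $j_\sharp j^*\cK\to \cK$ is an isomorphism on all \'etale stalks,
so $\hom(\cK,\cF)\simeq \hom(j^*\cK,j^*\cF)\simeq 0$.
\end{proof}

\begin{prop}
\label{descent}
If $E$ is an $A$-module in $\logSH(S)$,
then $\cF:=\Omega^\infty E$ is an \'etale hypersheaf.
\end{prop}
\begin{proof}
Let $X\in \Sm/S$,
and let $g\colon X'\to X$ be as in Theorem \ref{burghardt}(1).
Every map $g_\sharp W\to A$ factors through the counit $g_\sharp g^*A\simeq M(X')\otimes A\to A$.
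Hence this counit has an $A$-linear section $\sigma$.
We write $\cF$ also for its restriction to $\Sm/X$.
The maps $\sigma\otimes_A\id$ then give a contracting homotopy of the augmented \v{C}ech complex
\begin{equation}
\label{cech}
0\to \pi_n\cF(X)\to \pi_n\cF(X')\to \pi_n\cF(X'\times_XX')\to\cdots
\end{equation}
for every integer $n$.

Let $R$ be the henselization of a smooth $S$-scheme at a point,
and let $R'$ be a connected finite Galois extension of $R$ with group $G$.
A lift of a nonzero primitive element of the residue field extension embeds $\Spec(R')$ in $\Gm\times \Spec(R)$.
Spreading out and taking the colimit of the complexes \eqref{cech},
we obtain
\[
\pi_n\cF(R)\simeq R\Gamma(G,\pi_n\cF(R')).
\]
Now take the colimit over $R'$.
If $\epsilon$ denotes the morphism from the \'etale site to the Nisnevich site,
the result says that each Nisnevich homotopy sheaf $\pi$ of $\cF$ satisfies $\pi\simeq R\epsilon_*\epsilon^*\pi$.

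It follows that the Nisnevich truncations $\tau_{[m,n]}\cF$ are \'etale hypersheaves.
So is $\tau_{\leq n}\cF\simeq\colim_{m\to-\infty}\tau_{[m,n]}\cF$,
because totalizations commute with filtered colimits of uniformly bounded above spectra.
Finally,
$\cF\simeq \lim_n\tau_{\leq n}\cF$ since the small Nisnevich topos of each $X\in \Sm/S$ has finite homotopy dimension \cite[\S 3]{CM}.
\end{proof}

\begin{cor}
\label{acyclic}
\begin{enumerate}
\item[\textup{(1)}]
If $\cK\in \Sh(S)$ and $\cK/p$ is negligible,
then $A\otimes \Sigma^\infty\cK/p\simeq 0$.
\item[\textup{(2)}]
If $E\in \logSH(S)$ and every $E_n/p$ is negligible,
then $A\otimes E/p\simeq 0$.
\end{enumerate}
\end{cor}
\begin{proof}
(1)
Set $N:=A\otimes\Sigma^\infty\cK/p$.
The sheaf $\Omega^\infty N$ is special by Proposition \ref{descent} and Theorem \ref{burghardt}(2).
Lemma \ref{special} gives $\hom_A(N,N)\simeq \hom(\cK/p,\Omega^\infty N)\simeq 0$.

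(2)
Regard $E$ as a symmetric spectrum \cite[\S 1]{AI}.
Its bar resolution by free symmetric spectra shows that $E$ lies in the localizing tensor ideal generated by the objects $\Sigma^\infty E_n$.
Now apply (1).
\end{proof}

\section{\'Etale cohomotopy of the special fiber}
\label{sec:cohomotopy}

In this section,
the base is $\Spec(\Z)$.

\begin{const}
For $X\in \Sm/\Z$ and $n\geq 0$,
we set
\[
\sS_n(X):=R\Gamma_\et(X_{\F_p},\tau_{\leq n}\bS)_p^\wedge,
\qquad
\sS:=\lim_n\sS_n,
\]
where $\tau_{\leq n}\bS$ is the constant sheaf on the truncated sphere spectrum.
These are commutative algebras in $\Sh(\Z)$ that vanish over $\Z[1/p]$.
We set $\cJ:=\fib(\bS\to \sS)$.

We have $\sS_0(X)=R\Gamma_\et(X_{\F_p},\Z_p)$.
For $n\geq 1$,
the fiber of $\sS_n\to \sS_{n-1}$ is the $\sS_0$-module $\Sigma^nR\Gamma_\et((-)_{\F_p},P_n)$,
where the finite group $P_n$ is the $p$-part of the $n$th stable stem.
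An affine $\F_p$-scheme has no $\Z/p$-cohomology above degree $1$,
by the Artin--Schreier sequence.
Therefore
\begin{equation}
\label{connective}
\fib(\sS(X)\to \sS_n(X))\text{ is $n$-connective if $X$ is affine.}
\end{equation}
\end{const}

\begin{prop}
\label{negligible}
The sheaf $\cJ/p$ is negligible.
\end{prop}
\begin{proof}
At a point of residue characteristic $p$,
the \'etale stalk of $\sS_n/p$ is $(\tau_{\leq n}\bS)/p$.
By \eqref{connective},
the \'etale stalk of $\sS/p$ is then $\bS/p$,
and the identification is given by the unit.
\end{proof}

Let $\cA\in \Sh(\Z)$ be the sheaf represented by the pointed scheme $(\A^1,0)$,
so that $A=\Sigma^\infty\cA$.
Set $\cB:=\fib(1-\varphi\colon \cA\to \cA)$.
The fixed point $1$ of $\varphi$ gives a map $u\colon \bS\to \cB$.

\begin{prop}
\label{factor}
The unit $\bS\to \sS$ factors through $u$.
\end{prop}
\begin{proof}
Set $\cW(X):=R\Gamma(X_{\F_p},W\cO)$,
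and let $F$ be the Witt vector Frobenius.
The Artin--Schreier--Witt sequence gives $\sS_0\simeq \fib(1-F\colon \cW\to \cW)$.
The Teichm\"uller lift of the coordinate defines a map $\cA\to \cW$ that intertwines $\varphi$ with $F$ and sends the point $1$ to $1$.
There are no choices of homotopies here,
since $\hom(\cA,\cW)$ and $\hom(\bS,\cW)$ are discrete.
On fibers we get a map $v_0\colon \cB\to \sS_0$ such that $v_0u=1$ in $\pi_0\sS_0(\Z)=\Z_p$.

Let $\cK$ be the fiber of $\sS\to \sS_0$.
The spectrum $\hom(\cA,\cK)$ is a summand of $\cK(\A^1)$,
so it is connective by \eqref{connective}.
The spectrum $\hom(\cB,\cK)$ is the cofiber of an endomorphism of $\hom(\cA,\cK)$,
so it is connective too.
The obstruction to lifting $v_0$ lies in $\pi_{-1}\hom(\cB,\cK)=0$,
and hence $v_0$ lifts to a map $v\colon \cB\to \sS$.

The element $vu\in \pi_0\sS(\Z)$ maps to $1\in \pi_0\sS_0(\Z)$.
It therefore acts invertibly on every layer of the tower $(\sS_n)$,
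so it is a unit.
The map $(vu)^{-1}v$ gives the factorization.
\end{proof}

\section{Points \texorpdfstring{$p$}{p}-adically close to the origin}
\label{sec:points}

The result of this section is a variant of Suslin's rigidity argument.
It is needed only for Theorem \ref{trace}(4).
The base is again $\Spec(\Z)$.

We use the following facts from Hoyois's paper \cite[\S\S 1, 2, 4]{Hoyois}.
The boundary map $\Sigma^{-1}T\to M(\Gm)$ of the standard cover of $\P^1$ has a retraction $r$,
and the composite
\[
M(\A^1)/M(\Gm)\to \Sigma M(\Gm)\xrightarrow{r}T
\]
is Tang's Gysin map $\gys$ of the origin \cite{Tang}.
For a unit $b$ on $X\in \Sm/\Z$,
set $[b]:=r\circ M(b)\colon M(X)\to \Sigma^{-1}T$.
Over $X$,
we have the relations $[bc]=[b]+\langle b\rangle[c]$ and $\langle b^2\rangle=1$.
They imply
\begin{equation}
\label{power}
[b^{2p}c]=p[b^2]+[c].
\end{equation}

\begin{prop}
\label{close}
In $\logSH(\Z)$,
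the element $\delta_{4p^2}\in \pi_0A$ is divisible by $p$.
\end{prop}
\begin{proof}
Set $m:=2p$ and $a:=m^2$,
and let $x$ be the coordinate on $\A^1=\P^1-\infty$.
Let $V\to \P^1$ be an \'etale morphism that is an isomorphism over the section $\infty$,
and set $V^\circ:=V\times_{\P^1}\A^1$.
The Nisnevich square formed by $V$ and $\A^1$ has a boundary map $\partial\colon \Sigma^{-1}T\to M(V^\circ)$.
For $c\colon M(V^\circ)\to \Sigma^{-1}T$,
consider the composite
\[
\Sigma^{-1}T\xrightarrow{\partial}M(V^\circ)\xrightarrow{\Delta}M(\A^1)\otimes M(V^\circ)\xrightarrow{\id\otimes c}M(\A^1)\otimes \Sigma^{-1}T.
\]
Since $T$ is invertible,
it defines a map $\rho(c)\colon \unit\to M(\A^1)$.
This construction is additive in $c$,
and it is unchanged if we refine $V$.

Take $V=\P^1-0$.
Up to sign,
$\rho([x])$ is then given by the composite
\[
T\to M(\A^1)/M(\Gm)\xrightarrow{\Delta}M(\A^1)\otimes M(\A^1)/M(\Gm)\xrightarrow{\id\otimes \gys}M(\A^1)\otimes T.
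\]
The diagonal of $\A^1\times \A^1$ meets $\A^1\times 0$ transversally in the origin.
By the functoriality and linearity of Gysin maps \cite[Theorem 2.3(i)]{Atiyah},
the last two arrows compose to $\delta_0\otimes\gys$.
As $r$ is a retraction,
we get $\rho([x])=\pm\delta_0$.
The translation of $\P^1$ by $a$ acts on $T$ through a unit of $\pi_0\Hom(\unit,\unit)$.
Hence naturality gives $\rho([x-a])=\lambda\delta_a$ for some unit $\lambda$.

Write $(1+my)^m=1+m^2(y+y^2h(y))$ with $h\in \Z[y]$.
The morphism $\Spec(\Z[y])\to \P^1$ defined by $1/x=-(y+y^2h(y))$ is \'etale along $y=0$.
Let $V$ be the open subscheme where it is \'etale and where $1+yh(y)$ and $b:=1+my$ are invertible.
Then $V\to \P^1$ is an isomorphism over $\infty$,
and $x-a=b^{2p}x$ on $V^\circ$.
By \eqref{power},
\[
\lambda\delta_a=p\,\rho([b^2])\pm\delta_0.
\]
Projecting to $A$ kills $\delta_0$ and proves the claim.
\end{proof}

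\section{Proof of Theorem \ref{main}}

From now on,
we work in the $p$-complete categories.
The first lemma is formal.

\begin{lem}
\label{formal}
Let $A$ be an object of a stable presentably symmetric monoidal $\infty$-category $\cC$,
and let $L\colon \cC\to \cD$ be the localization onto the objects $E$ with $\uHom(A,E)\simeq 0$.
Let $J\to \unit\to U$ be a cofiber sequence with $A\otimes J\simeq 0$ and $LU\simeq 0$.
\begin{enumerate}
\item[\textup{(1)}]
$U$ is an idempotent algebra whose modules form the kernel of $L$.
\item[\textup{(2)}]
$L\simeq \uHom(J,-)$.
\item[\textup{(3)}]
$J\otimes-\colon \cD\to \cC$ is a fully faithful left adjoint of $L$.
An object $E$ is in its essential image if and only if $U\otimes E\simeq 0$,
if and only if $A\otimes E\simeq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
The kernel of $L$ is the localizing tensor ideal generated by $A$,
so $J$ annihilates it.
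Hence $N\simeq U\otimes N$ for every $N$ in the kernel,
and in particular for $N=U$.
Conversely,
every $U\otimes E$ is in the kernel because $U$ is.
This proves (1).
It also shows that $A$ and $U$ generate the same localizing tensor ideal,
so they annihilate the same objects.

The object $\uHom(J,E)$ lies in $\cD$ because $A\otimes J\simeq 0$.
The fiber of $E\to \uHom(J,E)$ is the $U$-module $\uHom(U,E)$,
which $L$ kills.
This proves (2) and the adjunction in (3).

For $D\in \cD$,
the map $J\otimes D\to D$ is inverted by $L$.
Hence the unit $D\to L(J\otimes D)$ is an isomorphism.
We have $U\otimes J\otimes D\simeq 0$.
Conversely,
if $U\otimes E\simeq 0$,
then $E\simeq J\otimes E\simeq J\otimes LE$.
\end{proof}

\begin{thm}[Zhang {\cite[Theorem 1.1 and \S 4]{Zhang}}]
\label{zhang}
Let $f\colon X\to S$ be a proper morphism of derived schemes,
for example an arbitrary closed immersion.
Then $f_*\colon \MS(X)\to \MS(S)$ commutes with derived base change and satisfies the projection formula $E'\otimes f_*E\simeq f_*(f^*E'\otimes E)$.
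\end{thm}

Both statements pass to the $p$-complete categories,
where they can be checked modulo $p$.

\begin{proof}[Proof of Theorem \ref{main}]
Over $\Z$,
let $J\to \unit\to \unit^\tc$ be the $p$-completion of $\Sigma^\infty\cJ\to \Sigma^\infty\bS\to \Sigma^\infty\sS$.
Over any other base,
define it by pullback.
Proposition \ref{negligible} and Corollary \ref{acyclic}(1) give $A\otimes J\simeq 0$ over $\Z$,
and hence over every base.
Set $B:=\fib(1-\varphi\colon A\to A)$.
By Proposition \ref{factor},
the unit of the algebra $\unit^\tc$ factors as
\begin{equation}
\label{unitfactor}
\unit\to B\to \unit^\tc.
\end{equation}
Since $\omega_\sharp$ is monoidal and kills $B$,
it kills $\unit^\tc$.
We can therefore apply Lemma \ref{formal} with $U=\unit^\tc$ and $L=\omega_\sharp$.
This gives the left adjoint $\omega_!=J\otimes\omega^*(-)$ together with (1) and (2).

By (2),
$B$ is a $\unit^\tc$-module.
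Tensoring \eqref{unitfactor} with $\unit^\tc$ thus factors the identity of $\unit^\tc$ through $B$.
This proves (3).

Let $\Phi$ be one of the functors in (4).
It commutes with $\omega_\sharp$.
For $f^*$ and $f_\sharp$,
this holds by construction.
For $f_*$,
it follows from Lemma \ref{formal}(2) and the isomorphism $\uHom(J,f_*E)\simeq f_*\uHom(f^*J,E)$.
Moreover,
$\Phi$ preserves the objects annihilated by $A$.
Here we use the monoidality of $f^*$,
the projection formula for $f_\sharp$,
and Theorem \ref{zhang}, respectively.
By (1),
we obtain $\Phi\omega_!\simeq \omega_!\omega_\sharp\Phi\omega_!\simeq \omega_!\Phi$.
This proves (4).

For (5),
suppose first that $E$ is a $\unit^\tc$-module,
and let $\cK$ be negligible.
Corollary \ref{acyclic}(1) and Lemma \ref{formal}(3) give $\unit^\tc\otimes \Sigma^\infty\cK\simeq 0$.
Hence $\hom(\cK,E_n)\simeq 0$,
so $E_n$ is special by Lemma \ref{special}.
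Conversely,
suppose that every $E_n$ is special,
and let $X\in \Sm/S$.
\'Etale hypercovers are stable under base change,
so the sheaf $\cF\colon Y\mapsto E_n(X\times Y)$ on $\Sm/\Z$ is special.
It is also $p$-complete.
By Proposition \ref{negligible} and Lemma \ref{special},
\[
\hom(J\otimes T^{-n}\otimes M(X),E)\simeq \hom(\cJ,\cF)\simeq 0.
\]
Therefore $\omega^*\omega_\sharp E\simeq \uHom(J,E)\simeq 0$.
\end{proof}

\begin{rmk}
The hypotheses of Lemma \ref{formal} are preserved by colimit preserving monoidal functors.
Hence the recollement also exists in $\logSH(X)_p^\wedge$ for a finite dimensional noetherian fs log scheme $X$,
with the $\A^1$-local objects in place of $\SH$.
\end{rmk}

\begin{rmk}
The completion cannot be omitted.
Over $\Q$,
the functor $\omega_\sharp$ kills the Hochschild homology spectrum,
because its unit factors through $A$.
The negative cyclic homology spectrum is a limit of copies of it.
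Yet it is not killed by $\omega_\sharp$,
since it has a ring map to the periodic cyclic homology spectrum,
which is nonzero and $\A^1$-local.
Thus $\omega_\sharp\colon \logSH(\Q)\to \SH(\Q)$ has no left adjoint.
\end{rmk}

\section{Proof of Theorem \ref{trace}}

We begin with the statements needed for part (4).
Call a map of animated rings $R\to R'$ a \emph{$p$-adic equivalence} if it induces $R\otimes^L\F_p\simeq R'\otimes^L\F_p$.
Call it \emph{good} if base change $\logSH^\tc(R)\to \logSH^\tc(R')$ is an equivalence.

We will use two observations.
First,
$\unit^\tc$ vanishes where $p$ is invertible.
By Nisnevich excision,
$\unit^\tc\otimes M(-)$ therefore inverts every \'etale morphism that is an isomorphism over the locus $p=0$.
Second,
the functor $(E/p)(X\otimes_R-)$ commutes with filtered colimits of $R$-algebras,
for $E\in \logSH(R)_p^\wedge$ and $X\in \Sm/R$.
This is the usual continuity property,
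which holds because smooth schemes, Nisnevich squares, and smooth blow-ups are finitely presented;
compare \cite[\S 7]{ParkMS}.

\begin{lem}
\label{good}
A $p$-adic equivalence $R\to R'$ is good if and only if $(E/p)(X)\to (E/p)(X_{R'})$ is an isomorphism for all $E\in \logSH^\tc(R)$ and $X\in \Sm/R$.
\end{lem}
\begin{proof}
The condition says that base change is fully faithful.
Since base change preserves colimits and twists,
it remains to see that its image contains $\unit^\tc\otimes M(Y)$ for every standard smooth affine $R'$-scheme $Y$.

Lifting the equations of $Y$ modulo $p$,
we find a smooth affine $R$-scheme $X$ such that $X_{R'}$ and $Y$ agree over $\pi_0(R')/p$.
As $Y$ is smooth,
this identification extends to a morphism $Y'\to Y$,
where $Y'\to X_{R'}$ is \'etale and is an isomorphism over $p=0$.
Indeed,
\cite[Tag 07M7]{Stacks} gives the extension on classical truncations,
and smoothness extends it along the Postnikov tower.
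By the fiberwise criterion,
$Y'\to Y$ is \'etale along $p=0$,
so after shrinking $Y'$ it is \'etale.
Then $\unit^\tc\otimes M(-)$ inverts both $Y'\to Y$ and $Y'\to X_{R'}$.
\end{proof}

\begin{prop}
\label{completion}
For every animated ring $R$,
the derived $p$-completion $R\to R_p^\wedge$ is good.
\end{prop}
\begin{proof}
Consider the $p$-adic equivalence
\[
f_0\colon Q_0:=\Z[x_0,x_1,\ldots]\to Q:=\Z[y_0,y_1,\ldots],
\qquad
x_i\mapsto y_i-py_{i+1}.
\]
Define $f_{n+1}\colon Q_{n+1}:=Q\otimes_{Q_n}^LQ\to Q$ inductively as the codiagonal of $f_n$.
All $f_n$ and their cobase changes are $p$-adic equivalences.
We claim that these cobase changes are good,
and we argue by induction on $n$.

A cobase change of $f_0$ has the form $R\to R'=\colim_iR[y_i]$,
with transition maps $y_i\mapsto x_i+py_{i+1}$ for some $x_i\in R$.
We check the condition of Lemma \ref{good}.
If $p$ is odd,
the first observation above lets us replace $R$ by $R[1/2]$.
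Then $4p^2$ divides $p^4$ in $R$,
so $\delta_{p^8}\in p^2\pi_0A$ by Proposition \ref{close}.
By continuity,
\[
(E/p)(X_{R'})\simeq \colim_i\,(E/p)(X\times \A^1).
\]
A composite of eight transition maps is induced by $y\mapsto c+p^8y$ for some $c\in R$.
Scaling by $p^8$ acts on $M(\A^1)\simeq \unit\oplus A$ as $\id\oplus\delta_{p^8}$,
and $p^2$ annihilates $E/p$.
Hence this composite factors through the summand $(E/p)(X)$,
and the colimit is $(E/p)(X)$.

Assume the claim for $f_n$.
The map $f_{n+1}$ has a section $Q\to Q_{n+1}$ that is a cobase change of $f_n$.
Hence $f_{n+1}$ is good,
and $i:=\Spec(f_{n+1})$ is a closed immersion.
In particular,
$\unit^\tc\simeq i_*\unit^\tc$.
By Theorem \ref{zhang},
the same holds for every base change $i'$ of $i$,
and $E\simeq i'_*i'^*E$ for every $\unit^\tc$-module $E$.
Lemma \ref{good} now gives the claim for $f_{n+1}$.

For an animated ring $R'$,
the map $\Hom(Q,R')\to \Hom(Q_0,R')$ is the endomorphism $(y_i)\mapsto (y_i-py_{i+1})$ of $\prod_iR'$.
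It is an isomorphism if and only if $R'$ is derived $p$-complete.
On the other hand,
a map of spaces is an isomorphism if and only if it and all its iterated diagonals are surjective on $\pi_0$.
Hence $R'$ is derived $p$-complete if and only if,
for all $n$,
every map $Q_n\to R'$ extends along $f_n$.
The small object argument thus produces a transfinite composite $R\to R'$ of cobase changes of the maps $f_n$ with $R'$ derived $p$-complete.
It is a $p$-adic equivalence,
so $R'\simeq R_p^\wedge$.
It is good by the claim, continuity, and Lemma \ref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
(1)
Suppose first that $S=\Spec(\Z)$.
Let $E\to E'$ be a map such that the levels of $E'$ are special and the levels of its fiber are negligible modulo $p$.
Then $E'$ is a $\unit^\tc$-module by Theorem \ref{main}(5),
and $\unit^\tc$ annihilates the fiber by Corollary \ref{acyclic}(2) and Lemma \ref{formal}(3).
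Hence $E'\simeq E^\tc$.

We apply this to the classical trace $\KGL\to \TC$;
see \cite[Example 6.4]{Atiyah}.
On each level it is the map of sheaves $K(-;\Z_p)\to \mathrm{TC}(-;\Z_p)$.
The target vanishes over $\Z[1/p]$,
and it is an \'etale hypersheaf by \cite{GH} and \cite[\S 5]{CM}.
Modulo $p$,
both sides commute with filtered colimits of rings,
and they agree on regular strictly henselian local rings of residue characteristic $p$ \cite[Theorem C and \S 2]{CMM}.
Therefore $\KGL^\tc\simeq \TC$.

The same criterion applies to $\HZ\to \HZ_p^\et\to \HZ_p^\syn$.
The first map is the levelwise \'etale sheafification \cite[Example 6.16]{Atiyah}.
Modulo $p$,
the levels of the fiber of the second map are extended by zero from $\Z[1/p]$ in the \'etale topology \cite[\S 8.4]{BL}.
The levels of $\HZ_p^\syn$ are special,
since modulo each power of $p$ they are truncated \'etale sheaves vanishing over $\Z[1/p]$.

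For general $S$,
both $\KGL$ and $\unit^\tc$ are pulled back from $\Z$;
see \cite{AI} for $\KGL$.
The functor $\mathrm{TC}/p$ on animated rings preserves sifted colimits \cite[\S 2]{CMM}.
Hence it is left Kan extended from polynomial rings,
and therefore from smooth $\Z$-algebras.
The levelwise pullback of $\TC/p$ from $\Z$ to $S$ is thus $\TC/p$,
which is already a motivic spectrum.
So $\TC$ is also pulled back from $\Z$,
and (1) follows.

(2), (3)
The fiber of $E(X)\to E^\tc(X)$ is $G(X)$ for $G:=\omega_!\omega_\sharp E$.
By Theorem \ref{main}(4) and its proof,
we have natural isomorphisms
\begin{equation}
\label{proper}
f_*f^*G\simeq \omega_!f_*f^*\omega_\sharp E
\end{equation}
for proper $f$ with target $S$,
and likewise after any base change.
We now use two properties of $\SH$ that follow from localization and proper base change;
see \cite{Cisinski} and \cite[Appendix C]{HoyoisTrace}.
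If $f$ is a surjective closed immersion,
then $\id\to f_*f^*$ is an isomorphism.
If $f$ runs through the four corners of an abstract blow-up square,
then the functors $f_*f^*$ form a cartesian square.
Since $\omega_!$ is exact,
\eqref{proper} transfers both properties to $G$.
The first gives (2).
The second gives (3),
because $X\mapsto G(X)$ is a Nisnevich sheaf.

(4)
The derived $p$-completions of $R$ and $R'$ agree,
so this follows from Proposition \ref{completion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stems}]
Apply the second cofiber sequence of Theorem \ref{main}(2) and the square of Theorem \ref{trace}(2) to the twists of $\unit$.
\end{proof}

We end with the consequences for $K$-theory itself.
Let $KH$ be homotopy $K$-theory,
and set $NK(S):=\fib(K(S\times \A^1)\to K(S))$,
where the map is restriction to the origin.

\begin{cor}
For every scheme $S$,
the spectrum $\TC$ is an idempotent $\KGL$-algebra in $\logSH(S)_p^\wedge$,
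and
\[
\fib(K(S)\to KH(S))_p^\wedge\simeq \hom_{\KGL}(\TC,\KGL).
\]
This spectrum is a natural retract of the cofiber of $1-\varphi^*$ on $NK(S)_p^\wedge$.
\end{cor}
\begin{proof}
We have $\TC\simeq \unit^\tc\otimes \KGL$ by Theorem \ref{trace}(1),
which gives the first claim.
The spectrum $\omega^*\omega_\sharp\KGL$ represents $p$-complete $KH$ \cite{Cisinski}.
By Theorem \ref{main}(2),
the fiber in question is $\hom(\unit^\tc,\KGL)\simeq \hom_{\KGL}(\TC,\KGL)$.
The last claim follows from Theorem \ref{main}(3),
since $\hom(A,\KGL)\simeq NK(S)_p^\wedge$.
\end{proof}

\end{document}
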